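\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Bd}{\mathbf B^d}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[The radius in the colorful Steinitz theorem]
{The order of the radius in the colorful Steinitz theorem with different centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

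\begin{document}

\begin{abstract}
Suppose that the convex hull of each of $m$ sets in $\R^d$ contains a
Euclidean unit ball, and let $C$ be the convex hull of the centers of these
balls. For $0<\varepsilon\le1$ and $m\ge(2+\varepsilon)d+1$, we find a rainbow
convex hull containing a ball of radius $c\varepsilon^3/\sqrt d$ centered in
$C$, where $c>0$ is an absolute constant. The order $d^{-1/2}$ is optimal for
any linear number of colors, and the coefficient $2$ cannot be lowered. For
exactly $2d$ colors, we raise the known radius $(3d)^{-2d^2}$ to $(60d)^{-3}$,
in every norm. With $2d$ colors we also reach the optimal order $d^{-1/2}$ if
the condition on the center is dropped in $\varepsilon d$ directions. The
proofs are variational and use no topology.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the size of the ball in colorful quantitative
forms of a theorem of Steinitz \cite{Ste13}.

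\begin{prp}[Steinitz theorem]
Every interior point of the convex hull of a set $X\subset\R^d$ is an interior
point of the convex hull of at most $2d$ points of $X$.
\end{prp}

Let $\Bd$ and $\Sd$ be the Euclidean unit ball and sphere. B\'ar\'any,
Katchalski, and Pach \cite{BKP82} showed that if $\Bd\subset\conv X$, then the
convex hull of some $2d$ points of $X$ contains $r\Bd$, where $r>0$ depends
only on $d$. Ivanov and Nasz\'odi \cite{IN24} proved that one can take $r$ of
order $d^{-2}$, and conjectured that the true order is $d^{-1/2}$. One cannot
exceed $d^{-1/2}$ \cite{Iva26c}. A lower bound of order $d^{-1}$ was recently
reported by Chang \cite{Cha26}.

\begin{prp}
Let $d\ge3$, and let $X\subset\R^d$ be finite with $\Bd\subset\conv X$. Then
$\frac1{2d+1}\Bd$ lies in the convex hull of at most $2d$ points of $X$.
\end{prp}

From now on, $d\ge2$ and $[m]:=\{1,\dots,m\}$. We call sets $X_1,\dots,X_m$
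\emph{colors}, and a choice of $x_i\in X_i$ for each $i\in[m]$ a
\emph{transversal}. Points keep their color labels even when they coincide.

For $2d$ colors whose convex hulls all contain $\Bd$, De Loera, La Haye,
Rolnick, and Sober\'on \cite[Lemma~2.6]{DLHRS17} found a transversal whose
convex hull contains $\frac13d^{-2d-2}\Bd$; see \cite{Iva26b} for concentric
ellipsoids of different shapes. Ivanov \cite[Theorem~1.1]{Iva26a} removed the
assumption that the balls are concentric.

\begin{prp}\label{prp:ivanov}
Let $c_i+\Bd\subset\conv X_i\subset\R^d$ for $i\in[2d]$. Then, for some
transversal and some $c\in\conv\{c_1,\dots,c_{2d}\}$,
\[
 c+(3d)^{-2d^2}\Bd\subset\conv\{x_1,\dots,x_{2d}\}.
\]
\end{prp}

Our main result gives the correct order of the radius as soon as the number of
colors exceeds $2d$ by an arbitrarily small fixed proportion.

\begin{thm}[Colorful Steinitz theorem with radius of optimal order]
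\label{thm:main}
Let $m\ge2d+2$, let $X_1,\dots,X_m\subset\R^d$, and let
$c_1,\dots,c_m\in\R^d$ satisfy
\begin{equation}\label{eq:hyp}
 c_i+\Bd\subset\conv X_i,\qquad i\in[m].
\end{equation}
Then, for some transversal and some $c\in\conv\{c_1,\dots,c_m\}$,
\[
 c+\frac1{250\sqrt d}\left(1-\frac{2d+1}m\right)^3\Bd
 \subset\conv\{x_1,\dots,x_m\}.
\]
\end{thm}

For $0<\varepsilon\le1$ and $m\ge(2+\varepsilon)d+1$, this radius is at least
$\varepsilon^3/(16000\sqrt d)$. In the proof, about $d$ colors produce the ball,
and each linear condition on its center takes about one more color. Thus,
Theorem~\ref{thm:main} is the case $n=d$ of the following statement.

\begin{thm}[Partially prescribed center]\label{thm:partial}
Let $\Pi$ be the orthogonal projection onto an $n$-dimensional subspace of
$\R^d$, where $0\le n\le d$. Let $m\ge d+n+2$, and assume \eqref{eq:hyp}. Then
there are a transversal and a point $c$ with
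$\Pi c\in\Pi\conv\{c_1,\dots,c_m\}$ such that
\[
 c+\frac1{250\sqrt d}\left(1-\frac{d+n+1}m\right)^3\Bd
 \subset\conv\{x_1,\dots,x_m\}.
\]
\end{thm}

In particular, under the hypothesis of Proposition~\ref{prp:ivanov}, some
rainbow convex hull contains a ball of radius $1/(16000\sqrt d)$. With radius
$\varepsilon^3/(2000\sqrt d)$, its center can be made to agree with a point of
$\conv\{c_1,\dots,c_{2d}\}$ in any given $n\le(1-\varepsilon)d-1$ coordinates.

Theorem~\ref{thm:partial} is sharp in two respects: the radius cannot exceed
$2\sqrt m/d$, and no positive radius is possible when $m<d+n$.

A different argument treats exactly $2d$ colors with the full condition on the
center. It makes Proposition~\ref{prp:ivanov} polynomial and applies to every
norm.

\begin{thm}[Polynomial bound for $2d$ colors]\label{thm:2d}
Let $K=-K$ be a convex body in $\R^d$, and let $c_i+K\subset\conv X_i$ for
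$i\in[2d]$. Then, for some transversal and some
$c\in\conv\{c_1,\dots,c_{2d}\}$,
\[
 c+(60d)^{-3}K\subset\conv\{x_1,\dots,x_{2d}\}.
\]
\end{thm}

We do not prove the natural common strengthening of these results, namely
Euclidean radius of order $d^{-1/2}$ with exactly $2d$ colors and the full
condition on the center. For identical colors, that statement is the conjecture
of \cite{IN24}.

Section~\ref{sec:idea} outlines the method.
Sections~\ref{sec:prelim}--\ref{sec:proof} contain the proof of
Theorem~\ref{thm:partial}. Theorem~\ref{thm:2d} is proved in
Section~\ref{sec:2d}, and the examples showing sharpness are in
Section~\ref{sec:sharp}.

\subsection*{Use of AI tools}
This paper, including its proofs, was produced by an AI system.

\section{Idea of the proof}\label{sec:idea}

We follow the pattern of B\'ar\'any's proof of the colorful Carath\'eodory
theorem \cite{Bar82}: take an extremal weighted transversal, show that some
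color has weight zero, and use the fact that no point of this \emph{free color}
gives an improvement. The work lies in finding an extremal problem for which
both steps succeed.

We lift the points to $\R^{d+1}$ and form the zonotope generated by the weighted
lifts. Our potential is the volume of the set of translations that move a
horizontal $d$-dimensional ball of radius $\ell$ into this zonotope. It acts as
a barrier, in the spirit of Batson, Spielman, and Srivastava \cite{BSS12}.
Minkowski subtraction was used to study the containment of zonotopes by Reis and
Rothvoss \cite{RR26}, in their work on $\ell_1$ sparsifiers. For other uses of
sparsification in Helly-type problems with $O(d)$ sets, see Brazitikos
\cite{Bra17} and the variational approach of Friedland \cite{Fri26}.

To force a free color, we give each point two weights. The weight $w_i$ places
the center, the weight $v_i$ builds the zonotope, and the ratio $v_i/w_i$ has a
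cost. The cost is designed so that the points of an extremal configuration fall
into two classes. A \emph{heavy} point accounts for almost a full unit of the
degree of homogeneity of the potential, so there are not many more than $d$
heavy points. The weights of the \emph{light} points can be varied with a
second-order gain in most directions. Only the $n$ conditions on the center
prevent this, so there are not many more than $n$ light points.

The center $c_j$ of the free color disappears when the optimality conditions at
two antipodal points of $c_j+\Bd$ are added. For this reason, different centers
cause no loss in the radius.

\section{Preliminaries}\label{sec:prelim}

We first pass to finite colors.

\begin{lem}\label{lem:finite}
Let $K=-K$ be a convex body, and let $c+K\subset\conv X$. Then
$c+\frac{19}{20}K\subset\conv Y$ for some finite $Y\subset X$.
\end{lem}

\begin{proof}
Take a polytope between $c+\frac{19}{20}K$ and $c+K$, and write each of its
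vertices as a convex combination of finitely many points of $X$.
\end{proof}

For $x\in\R^d$, put $\hat x:=(x,1)\in\R^{d+1}$, and let
$\mathbf B:=\Bd\times\{0\}$. For a polytope $D\subset\R^{d+1}$ with non-empty
interior, define a norm on $\R^{d+1}$ by
\begin{equation}\label{eq:norm}
 \norm{y}_D:=\frac1{2\vol D}\sum_F\vol_d(F)\,|\iprod y{\nu_F}|,
\end{equation}
where $F$ runs over the facets of $D$ and $\nu_F$ is the outer unit normal of
$F$. By Cauchy's projection formula, $\norm y_D\vol D$ equals $|y|$ times the
$d$-dimensional volume of the projection of $D$ onto $y^\perp$.

\begin{dfn}
Fix $x_1,\dots,x_m\in\R^d$. For $v\in[0,\infty)^m$ and $\ell\ge0$, put
\[
 Z(v):=\sum_{i\in[m]}[0,v_i\hat x_i],\qquad
 D(v,\ell):=\{y:y+\ell\mathbf B\subset Z(v)\},\qquad
 V(v,\ell):=\vol D(v,\ell).
\]
\end{dfn}

The set $D(v,\ell)$ is a possibly empty polytope, since it is obtained by
translating the half-spaces defining $Z(v)$. The set of triples $(y,v,\ell)$
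with $y\in D(v,\ell)$ is a closed convex cone. Hence, $V$ is upper
semicontinuous and homogeneous of degree $d+1$, and it is log-concave by the
Brunn--Minkowski inequality.

\begin{lem}\label{lem:ball}
Suppose that $D(v,\ell)\ne\emptyset$ and $v_i\le Mw_i$ for all $i$, where $M>0$
and $W:=\sum_iw_i>0$. Then
\[
 \frac1W\sum_iw_ix_i+\frac{2\ell}{MW}\Bd\subset\conv\{x_1,\dots,x_m\}.
\]
\end{lem}

\begin{proof}
Let $y\in D(v,\ell)$ and $\theta\in\Bd$. Both points $y\pm(\ell\theta,0)$ lie in
$Z(v)$. Subtracting, we get $(2\ell\theta,0)=\sum_ia_i\hat x_i$ with
$|a_i|\le v_i$; in particular, $\sum_ia_i=0$. The numbers $(w_i+a_i/M)/W$ are
the coefficients of the required convex combination.
\end{proof}

\begin{lem}[Variation of the volume]\label{lem:volume}
Suppose that $V(v,\ell)>0$, and write $D:=D(v,\ell)$.
\begin{enumerate}[(a)]
\item For every $i\in[m]$ and every $t\ge-v_i$,
\[
 V(v+te_i,\ell)\ge V(v,\ell)\left(1+t\norm{\hat x_i}_D\right).
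\]
\item As a function of the positive coordinates of $v$, the function $\ln V$ is
finite and continuously differentiable near $v$. Its partial derivatives at $v$
are $\norm{\hat x_i}_D$.
\item If $\norm y_D\le1$ for all $y\in\mathbf B$, then, as $t\downarrow0$,
\[
 V(v,\ell+t)\ge V(v,\ell)\left(1-\sqrt{2\pi d}\,t-o(t)\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $t\ge0$, then $D(v+te_i,\ell)$ contains $D+[0,t\hat x_i]$, in which every
chord of $D$ parallel to $\hat x_i$ is lengthened by $t|\hat x_i|$. Let $t<0$
and $I:=[0,|t|\hat x_i]$. If $y+I\subset D$, then
\[
 y+\ell\mathbf B+I\subset Z(v)=Z(v+te_i)+I.
\]
Comparing support functions, we get $y\in D(v+te_i,\ell)$. On each chord of $D$
parallel to $\hat x_i$, the points with $y+I\not\subset D$ occupy length at most
$|t||\hat x_i|$. In both cases, Fubini's theorem gives (a).

(b) By (a) and log-concavity, $V$ is positive near $v$ in the indicated
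coordinates. The concave function $t\mapsto\ln V(v+te_i,\ell)$ has the smooth
minorant $\ln V(v,\ell)+\ln(1+t\norm{\hat x_i}_D)$, which touches it at $t=0$.
Therefore, it is differentiable at $0$ with derivative $\norm{\hat x_i}_D$. The
same argument applies at all nearby points. A concave function whose partial
derivatives exist throughout an open convex set is continuously differentiable
there \cite[Theorems~25.2 and~25.5]{Roc70}.

(c) Let $\nu_F'\in\R^d$ consist of the first $d$ coordinates of $\nu_F$. The set
$D(v,\ell+t)$ contains the polytope obtained from $D$ by moving each facet $F$
inward by $t|\nu'_F|$. Hence, $V(v,\ell+t)\ge\vol D-tS-o(t)$, where
$S:=\sum_F\vol_d(F)|\nu_F'|$. For $\theta$ uniformly distributed on $\Sd$ and
$u\in\R^d$, we have $\mathbb E|\iprod\theta u|\ge\sqrt{2/(\pi d)}\,|u|$. Thus,
by \eqref{eq:norm},
\[
 1\ge\mathbb E\norm{(\theta,0)}_D\ge\frac S{\sqrt{2\pi d}\,\vol D}.\qedhere
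\]
\end{proof}

The function $\ln V$ need not be twice differentiable. The next lemma replaces
an estimate for the trace of its Hessian.

\begin{lem}\label{lem:trace}
Let $\psi$ be finite and concave near the origin of $\R^N$. Suppose that
\[
 \psi(y+te_i)+\psi(y-te_i)-2\psi(y)\ge-2t^2
\]
for all $i\in[N]$ and all sufficiently small $y$ and $t$. Let $L\subset\R^N$ be
a non-zero subspace. Then, for all small $\tau>0$, the mean of $\psi$ over the
sphere $\{y\in L:|y|=\tau\}$ is at least $\psi(0)-\tau^2N/\dim L$.
\end{lem}

\begin{proof}
Convolution with a smooth probability density of small support preserves the
hypotheses on a smaller neighborhood and approximates $\psi$ uniformly there.
So we may assume that $\psi$ is smooth. Its Hessian is negative semidefinite
with diagonal entries at least $-2$. The trace of its restriction to $L$ is
therefore at least $-2N$. Hence, $\psi(y)+|y|^2N/\dim L$ is subharmonic on $L$
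near the origin, and the claim is the sub-mean value inequality.
\end{proof}

\section{The free color}\label{sec:free}

Let $X_1,\dots,X_m$ be finite sets satisfying \eqref{eq:hyp}, and let $\Pi$ and
$n$ be as in Theorem~\ref{thm:partial}. Put
\[
 k:=m-d-n-1\ge1,\qquad \eta:=\frac k{9m}<\frac19,\qquad M:=\eta^{-2}.
\]
Define a cost $\chi$ on the compact set $[0,1]\cup\{\ln M\}$ by
\[
 \chi(s):=\frac\eta2s^2\quad\text{for }s\in[0,1],\qquad
 \chi(\ln M):=\ln\frac1{4\eta}.
\]

A \emph{configuration} consists of a transversal $x_1,\dots,x_m$, weights
$w_i\ge0$, numbers $s_i\in[0,1]\cup\{\ln M\}$, and a radius $\ell\ge0$. We
associate with it
\[
 v_i:=e^{s_i}w_i,\qquad W:=\sum_iw_i,\qquad z:=\sum_iw_i\Pi(x_i-c_i).
\]
Fix $T\ge1$, and consider
\begin{equation}\label{eq:Phi}
 \Phi:=\ln V(v,\ell)+\frac k2\ln\ell-W-\sum_i\chi(s_i)-\frac T2|z|^2.
\end{equation}

Every color spans $\R^d$ affinely, so some transversal contains $d+1$ affinely
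independent points. With positive weights and small $\ell>0$, it gives a finite
value of $\Phi$. Whenever $V>0$, we have $V=O(W^{d+1})$ and $\ell=O(W)$, with
constants depending only on the colors and on $M$. Thus, $\Phi\to-\infty$ as
$W\to\infty$. By upper semicontinuity, $\Phi$ attains a finite maximum.

Fix a maximizing configuration, and put
\[
 D:=D(v,\ell),\qquad p_i:=v_i\norm{\hat x_i}_D.
\]
Call an index $i$ with $w_i>0$ \emph{heavy} if $s_i=\ln M$, and \emph{light} if
$s_i\in[0,1]$. In both cases, $p_i>0$.

\begin{lem}\label{lem:heavy}
There are at most $(d+1+k/2)/(1-4\eta)$ heavy indices.
\end{lem}

\begin{proof}
By homogeneity and the optimality of $\ell$, for every $t>0$,
\[
 V(tv,\ell)=t^{d+1}V(v,\ell/t)\le t^{d+1+k/2}V(v,\ell).
\]
Equality holds at $t=1$, so Lemma~\ref{lem:volume}(b) gives
$\sum_ip_i=d+1+k/2$.

Let $i$ be heavy. Replace $s_i$ by $0$, keeping $w_i$. This lowers the cost by
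$\ln(1/(4\eta))$. By Lemma~\ref{lem:volume}(a), the new volume is at least
$(1-p_i)V(v,\ell)$. Maximality gives $1-p_i\le4\eta$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:interior}
If $i$ is light, then $0<s_i<1$ and $p_i=\eta s_i$.
\end{lem}

\begin{proof}
Replace $s_i$ by $\ln M$, keeping $w_i$. Since $M\ge81$, this increases $v_i$ by
at least $(M/e-1)v_i\ge Mv_i/4$. The cost increases by at most
$\ln(1/(4\eta))$. By Lemma~\ref{lem:volume}(a) and maximality,
$1+Mp_i/4\le1/(4\eta)$. Hence, $0<p_i<\eta$.

The derivative of $\Phi$ with respect to $s_i$ is $p_i-\eta s_i$. It would be
positive if $s_i=0$ and negative if $s_i=1$, and either case contradicts
maximality. Thus, $0<s_i<1$, and the derivative vanishes.
\end{proof}

\begin{lem}\label{lem:light}
There are at most $n/(1-4\eta)$ light indices.
\end{lem}

\begin{proof}
Relabel the light indices as $1,\dots,N$. We may assume that $N>n$. For small
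$y\in\R^N$ and $i\in[N]$, put
\[
 \delta_i:=\frac{y_i}{p_i},\qquad
 v_i(y):=v_i(1+\delta_i),\qquad
 w_i(y):=w_i\left(1+\frac{\delta_i}{1+s_i}\right),\qquad
 s_i(y):=\ln\frac{v_i(y)}{w_i(y)},
\]
and leave all other data unchanged. By Lemma~\ref{lem:interior}, this is a
configuration. Both $W$ and $z$ are affine functions of $y$. Since $z$ takes
values in an $n$-dimensional space, it is constant on a subspace
$L\subset\R^N$ with $\dim L\ge N-n>0$.

Consider the cost first. We have
\[
 s_i(y)=s_i+\frac{s_i}{1+s_i}\delta_i
 -\frac{s_i(2+s_i)}{2(1+s_i)^2}\delta_i^2+O(|\delta_i|^3).
\]
Using $p_i=\eta s_i$, we find that the quadratic term of $\chi(s_i(y))$ is
\[
 \frac\eta2\cdot\frac{s_i^2-s_i^2(2+s_i)}{(1+s_i)^2}\,\delta_i^2
 =-\frac{y_i^2}{2\eta(1+s_i)}\le-\frac{y_i^2}{4\eta}.
\]

Next, the function $\psi(y):=\ln V(v(y),\ell)$ is concave. A step $t$ in $y_i$
is a step $t/\norm{\hat x_i}_D$ in $v_i$. Lemma~\ref{lem:volume}(a), applied at
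$v(y)$, gives
\[
 \psi(y+te_i)+\psi(y-te_i)-2\psi(y)
 \ge\ln\left(1-t^2\,
 \frac{\norm{\hat x_i}^2_{D(v(y),\ell)}}{\norm{\hat x_i}_D^2}\right).
\]
By Lemma~\ref{lem:volume}(b), the quotient tends to $1$ as $y\to0$. Hence,
Lemma~\ref{lem:trace} applies to $\psi$.

Average $\Phi$ over the sphere of radius $\tau$ in $L$. The linear terms of $W$
and of the cost have mean zero. Therefore, the mean of $\Phi$ minus its value
at $y=0$ is at least
\[
 \left(\frac1{4\eta}-\frac N{\dim L}\right)\tau^2-O(\tau^3).
\]
By maximality, this is not positive. Thus, $N-n\le\dim L\le4\eta N$.
\end{proof}

\begin{lem}[Free-color lemma]\label{lem:free}
There is $j\in[m]$ with $w_j=0$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:heavy} and~\ref{lem:light}, the number of positive weights is
at most
\[
 \frac{d+1+n+k/2}{1-4\eta}=m\cdot\frac{m-k/2}{m-4k/9}<m.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

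\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Suppose first that the colors are finite. Take the maximizing configuration of
Section~\ref{sec:free} and an index $j$ with $w_j=0$. Then $s_j=0$, since $0$ is
the only minimizer of $\chi$. The choice of $x_j$ affects neither $D$ nor
$\Phi$.

Replace $x_j$ by any $x\in X_j$, and give it a small positive weight. By
Lemma~\ref{lem:volume}(a) and maximality,
\begin{equation}\label{eq:first_order}
 \norm{\hat x}_D\le1+T\iprod z{x-c_j}.
\end{equation}
Here we used $\Pi z=z$. The left-hand side is convex in $x$, and the right-hand
side is affine. So \eqref{eq:first_order} holds on $\conv X_j$, and in particular
on $c_j+\Bd$. Since the right-hand side must be non-negative on this ball,
\begin{equation}\label{eq:z}
 T|z|\le1.
\end{equation}
Adding \eqref{eq:first_order} at the points $c_j\pm\theta$ and using the
triangle inequality, we also obtain
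\[
 \norm{(\theta,0)}_D\le1\qquad\text{for every }\theta\in\Bd.
\]
Thus, Lemma~\ref{lem:volume}(c) applies. Since increasing $\ell$ does not
increase $\Phi$, we conclude that
\[
 \frac k{2\ell}\le\sqrt{2\pi d}.
\]

Now multiply $\ell$ and all the weights $w_i$ by $t$, and differentiate
\eqref{eq:Phi} at $t=1$. This gives $W+T|z|^2=d+1+k/2$. By \eqref{eq:z} and
$T\ge1$, it follows that $1\le W\le m$. Lemma~\ref{lem:ball} shows that
$\conv\{x_1,\dots,x_m\}$ contains the ball with center
$c_T:=W^{-1}\sum_iw_ix_i$ and radius
\[
 \frac{2\ell}{MW}\ge r:=\frac1{81\sqrt{2\pi d}}\left(\frac km\right)^3.
\]
The distance from $\Pi c_T$ to $\Pi\conv\{c_1,\dots,c_m\}$ is at most
$|z|/W\le1/T$.

Let $T\to\infty$ along a sequence on which the transversal is constant and $c_T$
converges to a point $c$. Then $\Pi c\in\Pi\conv\{c_1,\dots,c_m\}$ and
$c+r\Bd\subset\conv\{x_1,\dots,x_m\}$.

For arbitrary colors, apply Lemma~\ref{lem:finite} and rescale. It remains to
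note that $\frac{20}{19}\cdot81\sqrt{2\pi}<250$.
\end{proof}

\section{A polynomial bound for \texorpdfstring{$2d$}{2d} colors}\label{sec:2d}

With $2d$ colors, the preceding count no longer yields a free color. We use
instead a basis of maximal determinant, in the spirit of the maximal simplices
of \cite{AAK23,IN24}, and let the vectors of a small copy of $K$ compete for
places in this basis. If one of them is chosen, a color is saved, and a linear
program turns this saving into a contradiction. We need one classical result
\cite{Bar82}.

\begin{prp}[Colorful Carath\'eodory theorem]\label{prp:car}
If $Y_1,\dots,Y_{d+1}\subset\R^d$ all have the origin in their convex hulls,
then so does some transversal.
\end{prp}

Assume for now that the colors in Theorem~\ref{thm:2d} are finite. Put
\[
 C:=\conv\{c_1,\dots,c_{2d}\},\qquad \rho:=10^{-5}d^{-3}.
\]
A \emph{weighting} is a non-negative function $w$ on the disjoint union of the
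colors whose support contains at most one point of each color. Write $W(w)$ for
its total mass and $c(w)$ for its barycenter. We call $w$ \emph{admissible} if
$W(w)>0$ and $c(w)\in C$.

The admissible weightings of mass one form a compact set. It is non-empty by
Proposition~\ref{prp:car} applied to $d+1$ of the sets $X_i-c_i$. Maximize
$|\det(b_1,\dots,b_d)|$ over all such weightings $w$ and all choices of
$b_1,\dots,b_d$, each of which is either a \emph{real} vector $w(x)(x-c(w))$ or
an \emph{auxiliary} vector from $\rho K$. Let $\Delta>0$ be the maximum, attained
at $w^0$ and $b_1,\dots,b_d$. Translate the colors and their centers so that
$c(w^0)=0$.

\begin{lem}\label{lem:real}
All the vectors $b_1,\dots,b_d$ are real.
\end{lem}

Before proving the lemma, we express the maximality of $\Delta$ in $\R^{d+1}$.
For an admissible $w$, let $\mathcal Y(w)$ consist of the vectors $w(x)\hat x$,
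their sum, and the auxiliary vectors $(y,0)$ with $y\in\rho K$.

\begin{lem}\label{lem:minors}
Take $d+1$ members of $\mathcal Y(w)$, exactly $j$ of which are not auxiliary.
Their determinant is at most $W(w)^j\Delta$ in absolute value.
\end{lem}

\begin{proof}
By homogeneity, we may assume that $W(w)=1$. We may also assume that the members
are distinct. Apply the volume-preserving map $(y,t)\mapsto(y-tc(w),t)$. It
takes the sum to $(0,1)$, takes $w(x)\hat x$ to $(w(x)(x-c(w)),w(x))$, and fixes
the auxiliary vectors. If the sum is among the chosen members, the determinant
reduces to one of those in the definition of $\Delta$. Otherwise, expand along
the last row. Its entries are non-negative with sum at most $1$, and each minor
is at most $\Delta$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Suppose that $b_d=\rho\theta$ is auxiliary, with $\theta\in K$. Let $A$ be the
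set of labeled points that give the real vectors of the basis, so that
$|A|\le d-1$. Lift a real vector $b_i=w^0(x)x$ to $\tilde b_i:=w^0(x)\hat x$, and
an auxiliary one to $\tilde b_i:=(b_i,0)$. Then
$\tilde b_1,\dots,\tilde b_d,\hat0$ is a basis of $\R^{d+1}$ with determinant
$\pm\Delta$. Let $f$ and $g$ be the coordinate functionals corresponding to
$\hat0$ and $\tilde b_d$, respectively, and put
\[
 [y,y']:=|f(y)g(y')-g(y)f(y')|
 =\Delta^{-1}|\det(\tilde b_1,\dots,\tilde b_{d-1},y,y')|.
\]
If $w$ is admissible, $w=w^0$ on $A$, and $W(w)\le1+\frac1{d+1}$, then
Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:three}
 [y,y']\le3\qquad\text{for all }y,y'\in\mathcal Y(w).
\end{equation}

Put $c_0:=0\in C$. For a weighting $w$ and
$\mu=(\mu_0,\dots,\mu_{2d})\in[0,\infty)^{2d+1}$, define the linear functions
\begin{align*}
 G(w)&:=\sum_xw(x)|g(\hat x)|,&
 H(w)&:=\sum_xw(x)\max\left\{0,\ |f(\hat x)|-\frac{|g(\hat x)|}{800d}\right\},\\
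 P(\mu)&:=\mu_0+12\sum_{i=1}^{2d}\mu_i,&
 R(w,\mu)&:=\sum_xw(x)\hat x-\sum_{i=0}^{2d}\mu_i\hat c_i.
\end{align*}
Call $(w,\mu)$ \emph{feasible} if $w=w^0$ on $A$ and
\begin{equation}\label{eq:feasible}
 P(\mu)\le1+\frac1{d+1},\qquad H(w)\ge\frac1{16}.
\end{equation}
Call a feasible pair \emph{exact} if $R(w,\mu)=0$. For an exact pair, $w$ is
admissible and $W(w)=\sum_i\mu_i\le P(\mu)$, so \eqref{eq:three} holds.

\smallskip
\emph{Step 1. Every exact pair satisfies $G(w)\le5000d^2$. If $|A|=d-1$, it also
satisfies $W(w)\ge1/8$ and $\mu_0>0$.}

The support of $w$ has at most $2d$ points, and $H(w)\ge1/16$. Hence, some
$y=w(x)\hat x$ satisfies
\[
 |f(y)|\ge\frac1{32d},\qquad |g(y)|\le800d\,|f(y)|.
\]
For any $y'=w(x')\hat x'$, inequality \eqref{eq:three} gives
$|f(y')|=[y',\tilde b_d]\le3$, and then
\[
 |g(y')|\le\frac{3+|g(y)||f(y')|}{|f(y)|}\le96d+2400d.
\]
Summing over the support gives the first claim. If $|A|=d-1$, then
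Lemma~\ref{lem:minors} yields $1/(32d)\le[y,\tilde b_d]\le W(w)^d$. As
$32d\le8^d$, we get $W(w)\ge1/8$. If $\mu_0$ were zero, we would have
$P(\mu)=12W(w)\ge3/2$, contrary to \eqref{eq:feasible}.

\smallskip
\emph{Step 2. If $w=w^0$ on $A$, $c(w)=0$, and
$\frac18\le W(w)\le1+\frac1{d+1}$, then $H(w)>\frac1{16}$.}

In this case, the sum of the vectors $w(x)\hat x$ is $W(w)\hat0$. By
\eqref{eq:three}, each of these vectors $y'$ satisfies $W(w)|g(y')|\le3$. Hence,
$G(w)\le48d$. Moreover, $\sum_xw(x)|f(\hat x)|\ge f(W(w)\hat0)=W(w)$. Thus,
$H(w)\ge\frac18-\frac{48}{800}>\frac1{16}$.

In particular, $w^0$ together with $\mu=(1,0,\dots,0)$ is an exact pair.

\smallskip
\emph{Step 3. An extremal feasible pair has a free color.}

Put $\Lambda:=8000d^3$. For $T\ge1$, maximize
\[
 \Psi_T:=G(w)-\Lambda P(\mu)-T|R(w,\mu)|^2
\]
over the closed set of feasible pairs. On this set, $\mu$ is bounded, and the
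last coordinate of $R$ is $W(w)-\sum_i\mu_i$. So $\Psi_T\to-\infty$ as
$W(w)\to\infty$, uniformly in $T\ge1$. The maximum is therefore attained, and it
is at least $-\Lambda$ by Step~2. It follows that the maximizers are bounded
uniformly in $T$, and that $R\to0$ along them as $T\to\infty$.

Given a maximizer, consider the feasible pairs with the same value of $R$ whose
weighting is supported within that of the maximizer. They form a polytope on
which $\Psi_T$ is affine. Let $(w^T,\mu^T)$ be a maximizing vertex. In the
variables $w(x)$, $x\notin A$, and $\mu_0,\dots,\mu_{2d}$, this polytope is given
by non-negativity, $d+1$ equations, and the two inequalities
\eqref{eq:feasible}. Hence,
\begin{equation}\label{eq:count}
 \#\{x\notin A:w^T(x)>0\}+\#\{i:\mu_i^T>0\}\le d+1+\kappa,
\end{equation}
where $\kappa$ is the number of inequalities in \eqref{eq:feasible} that are
tight at this vertex.

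Let $T\to\infty$ along a sequence on which the support of $\mu^T$ is constant
and $(w^T,\mu^T)$ converges to a pair $(w,\mu)$. The limit is exact, and
$G(w)-\Lambda P(\mu)\ge-\Lambda$. By Step~1,
\[
 P(\mu)\le1+\frac5{8d}<1+\frac1{d+1}.
\]
Thus, for large $T$, the first inequality in \eqref{eq:feasible} is strict, and
$\kappa\le1$. Also, $\mu^T\ne0$ for large $T$, since $W(w)>0$.

If $|A|\le d-2$, then \eqref{eq:count} shows that the support of $w^T$ has at
most $(d-2)+(d+1)=2d-1$ points.

Let $|A|=d-1$. By Step~1, $\mu_0^T>0$ for large $T$. If another coordinate of
$\mu^T$ is positive, then \eqref{eq:count} leaves at most $d$ support points
outside $A$. If not, then $c(w)=0$, and Steps~1 and~2 give $H(w)>1/16$. In this
case, $\kappa=0$ for large $T$, and again there are at most $d$ support points
outside $A$.

In all cases, for some large $T$, the weighting $w^T$ vanishes on an entire
color $X_j$, and the first inequality in \eqref{eq:feasible} is strict.

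\smallskip
\emph{Step 4. The contradiction.}

For $x\in X_j$, add the same small $t>0$ to $w^T(x)$ and to $\mu_j^T$. The pair
remains feasible, because $H$ does not decrease. The vector $R$ changes by
$t(x-c_j,0)$. By maximality,
\[
 |g(\hat x)|\le12\Lambda+2T\iprod{R(w^T,\mu^T)}{(x-c_j,0)}.
\]
By convexity, this inequality holds on $\conv X_j$. Adding it at the points
$c_j\pm\theta$, we obtain $|g(\theta,0)|\le12\Lambda=96000d^3$. But
$g(\theta,0)=1/\rho=10^5d^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Suppose first that the colors are finite, and let $y\in\rho K$. By Cramer's rule
and the maximality of $\Delta$, the coordinates of $y$ in the basis
$b_1,\dots,b_d$ lie in $[-1,1]$. By Lemma~\ref{lem:real}, we can write
$y=\sum_x\beta(x)w^0(x)x$ with $|\beta(x)|\le1$. Since $\sum_xw^0(x)x=0$,
\[
 \frac y2=\sum_x\frac{1+\beta(x)}2\,w^0(x)\,x.
\]
The coefficients are non-negative with sum at most $1$, and the origin lies in
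the convex hull of the support of $w^0$. Hence, this convex hull contains
$\frac\rho2K$, whose center $0=c(w^0)$ belongs to $C$. Extend the support to a
transversal.

For arbitrary colors, apply Lemma~\ref{lem:finite} and note that
$\frac{19}{20}\cdot\frac\rho2\ge(60d)^{-3}$.
\end{proof}

\section{Optimality of the parameters}\label{sec:sharp}

Both examples below are standard. The argument for the first follows Ball and
Prodromou \cite{BP09}; see also \cite{IN24}.

\begin{prp}
In the setting of Theorem~\ref{thm:partial}, no radius greater than $2\sqrt m/d$
can be guaranteed, even for $n=0$. If the number of colors is less than $d+n$,
then no positive radius can be guaranteed.
\end{prp}

\begin{proof}
Let $X_i=\Sd$ and $c_i=0$ for all $i$. Suppose that $\conv\{x_1,\dots,x_m\}$
contains a ball of radius $r>0$. Comparing widths, we get
$r|u|\le\max_i|\iprod{x_i}u|$ for all $u\in\R^d$. The operator
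$\sum_ix_i\otimes x_i$ has trace $m$, so its eigenvectors with eigenvalues at
most $2m/d$ span a subspace $L$ with $\dim L\ge d/2$. Let $u$ be a vertex of the
polytope $\{u\in L:|\iprod{x_i}u|\le1\text{ for all }i\}$. At least $\dim L$ of
the constraints are tight at $u$, so
\[
 \frac d2\le\sum_i\iprod{x_i}u^2\le\frac{2m}d|u|^2\le\frac{2m}{dr^2}.
\]
This proves the first claim.

For the second, choose an orthonormal basis $e_1,\dots,e_d$ whose first $n$
vectors span the range of $\Pi$. Let $X_i=\{\pm\sqrt d\,e_j:j\in[d]\}$ and
$c_i=0$; then \eqref{eq:hyp} holds. If the convex hull of a transversal has an
interior point $c$ with $\Pi c=0$, then the transversal contains both points
$\pm\sqrt d\,e_j$ for each $j\le n$, and at least one of them for each $j>n$.
Hence, $m\ge d+n$.
\end{proof}

\end{document}
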